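\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\defemph}[1]{\textbf{\emph{#1}}}
\newcommand{\defeq}{\mathrel{{:}{=}}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\ECT}{\mathsf{ECT}}
\newcommand{\DN}{\mathsf{DN}}
\newcommand{\MR}{\mathsf{MR}}
\newcommand{\mr}[1]{\mathrel{\mathbf{mr}_{#1}}}
\newcommand{\kr}{\mathrel{\mathbf{r}}}
\newcommand{\all}[1]{\forall #1.\,}
\newcommand{\some}[1]{\exists #1.\,}
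\newcommand{\Lam}[1]{\Lambda #1.\,}
\newcommand{\liff}{\leftrightarrow}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\defined}{{\downarrow}}
\newcommand{\rings}[1]{{!}#1}
\newcommand{\silent}{\mathsf{o}}
\newcommand{\cert}[1]{\mathsf{cert}_{#1}}
\newcommand{\err}[1]{\mathsf{err}_{#1}}
\newcommand{\guard}{\triangleright}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}

\title{Axioms for modified realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kleene's realizability for Heyting arithmetic is axiomatized by the extended Church's thesis. For Troelstra's modified realizability over the hereditarily recursive operations, only a partial analysis has been available. We give an axiomatization in the language of first-order arithmetic. A sentence is modified realizable, provably in Heyting arithmetic with Markov's principle, exactly when it follows from three schemata: independence of premise, an extended Church's thesis whose premise is passed through the forcing translation of Coquand and Hofmann, and a double negation schema for the same translation. If the definition of hereditary totality is forced as well, which makes no difference classically, then the first two schemata suffice and Markov's principle is not needed. We also show that the usual formalization of modified realizability is not idempotent, so that no realizable axioms can make it coincide with truth. As an application, we show that a sentence is Kleene realizable if, and only if, its forcing translation is modified realizable.
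\end{abstract}

\section{Introduction}
\label{sec:introduction}

A realizability interpretation validates more than the theory it was designed for, and one would like to know exactly how much more. For Kleene's realizability $x \kr A$ the answer is Troelstra's characterization theorem~\cite[\S3.2]{troelstra73}. Writing $\HA$ for Heyting arithmetic and $\ECT_0$ for the extended Church's thesis, it states that for every sentence~$A$
\begin{gather}
  \HA + \ECT_0 \vdash A \liff \some{x} x \kr A, \label{eq:troelstra-1} \\
  \HA + \ECT_0 \vdash A \quad\text{if, and only if,}\quad \HA \vdash \some{x} x \kr A. \label{eq:troelstra-2}
\end{gather}
In the same volume Troelstra studied a second interpretation of $\HA$ in itself, obtained by taking the realizers of Kreisel's \emph{modified realizability}~\cite{kreisel59} from the hereditarily recursive operations. It validates Church's thesis and independence of premise, it refutes Markov's principle $\MP$, and it underlies the modified realizability topos~\cite{grayson81,oosten97mod}. Van Oosten~\cite{oosten04} took up the problem of characterizing it and obtained a partial analysis. To our knowledge no axiomatization has been found since.

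Our tool is the notion of an \emph{alarm}, a semidecidable event that excuses a computation from producing a correct result. In Section~\ref{sec:alarms} we recall the forcing translation of Coquand and Hofmann~\cite{coquand99}, whose conditions are alarms. In Section~\ref{sec:certificates} we show that a forced negative formula has a canonical realizer, and that any purported realizer of it can be tested by a single semidecidable test. An actual realizer never fails the test, and if some candidate never fails it then the formula is true.

In Section~\ref{sec:axioms} we turn these facts into axioms. We prove the analogues of both~\eqref{eq:troelstra-1} and~\eqref{eq:troelstra-2}, over $\HA$, for the formalization of modified realizability in which hereditary totality is forced. Under $\MP$ this formalization agrees with the usual one. For the usual one we then prove the analogue of~\eqref{eq:troelstra-2} with realizability verified in $\HA + \MP$, and deduce characterizations of the sentences realizable provably in Peano arithmetic, and of those that are realizable in fact.

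The change of formalization cannot be avoided if one wants~\eqref{eq:troelstra-1}. In Section~\ref{sec:idempotence} we exhibit a realizable sentence~$\Theta$ such that the usual statement ``$\Theta$ is realizable'' is not realizable.

As an application, in Section~\ref{sec:kleene} we show that forcing embeds Kleene's realizability faithfully into modified realizability, even though the principles validated by the two interpretations contradict each other.

\section{Arithmetical background}
\label{sec:background}

We formulate $\HA$ with symbols for all primitive recursive functions and the logical operations $\land$, $\to$, $\forall$, $\exists$. Negation $\neg A$ is $A \to 0 = 1$, and $A \lor B$ is $\some{c} (c = 0 \to A) \land (c \neq 0 \to B)$. Adding excluded middle gives $\PA$. We use a surjective pairing $\pair{x, y}$ with projections $\pi_0$, $\pi_1$, Kleene's predicate $T(e, x, z)$, which we regard as an equation with at most one solution~$z$, and the output function~$U$. \defemph{Markov's principle} $\MP$ is the schema $\neg\neg S \to S$ for $\Sigma_1$ formulas~$S$.

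A formula is \defemph{negative} if it does not contain~$\exists$, and \defemph{almost negative} if it is built from $\Sigma_1$ formulas by $\land$, $\to$, $\forall$. A formula $C$ is \defemph{stable} if $\HA \vdash \neg\neg C \to C$. Negative formulas are stable, and those provable in $\PA$ are provable in $\HA$. An almost negative formula is equivalent in $\HA + \MP$ to its \defemph{negative form}, obtained by replacing $\exists$ with $\neg\forall\neg$. Hence $\HA + \MP$ proves every almost negative theorem of $\PA$. The schema $\ECT_0$ is
\begin{equation*}
  (\all{x} B(x) \to \some{y} A(x,y)) \to \some{f} \all{x} B(x) \to \some{z} T(f,x,z) \land A(x, Uz),
\end{equation*}
for almost negative~$B$.

A \defemph{partial term} $\theta$ is an expression for a partial recursive function of its variables, such as the Kleene application $e \cdot x$, which associates to the left. The statements $\theta = y$ and $\theta\defined$ are~$\Sigma_1$. The index $\Lam{x} \theta$ is primitive recursive in the remaining variables. For a formula $D(y)$ we write $\theta \in D$ for $\theta\defined \land \all{y} (\theta = y \to D(y))$. Elementary recursion theory, including the recursion theorem with parameters, is available in $\HA$.

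Types are generated from $0$ by $\times$ and $\to$, and $1$ abbreviates $0 \to 0$. The \defemph{hereditarily recursive operations} are given by the almost negative formulas
\begin{gather*}
  H_0(x) \defeq (x = x), \qquad
  H_{\sigma \times \tau}(x) \defeq H_\sigma(\pi_0 x) \land H_\tau(\pi_1 x), \\
  H_{\sigma \to \tau}(f) \defeq \all{x} H_\sigma(x) \to f \cdot x \in H_\tau.
\end{gather*}
More generally, a \defemph{type structure} is a family of formulas $D_\sigma$ for which $\HA$ proves that $D_0$ contains all numbers, that $D_{\sigma \times \tau}$ consists of the pairs from $D_\sigma$ and $D_\tau$, that $f \cdot x \in D_\tau$ whenever $f \in D_{\sigma \to \tau}$ and $x \in D_\sigma$, and that the standard index of each constant of Gödel's System~T belongs to~$D$ at its type. In particular, each $D_\sigma$ contains a hereditarily zero element~$0_\sigma$. The family $H$ is a type structure. We omit type subscripts that can be inferred.

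To each formula $A$ we assign a type $|A|$ and a formula $r \mr{D} A$ as follows:
\begin{align*}
  |p = q| &\defeq 0, & r \mr{D} p = q &\;\defeq\; p = q, \\
  |A \land B| &\defeq |A| \times |B|, & r \mr{D} A \land B &\;\defeq\; \pi_0 r \mr{D} A \land \pi_1 r \mr{D} B, \\
  |A \to B| &\defeq |A| \to |B|, & r \mr{D} A \to B &\;\defeq\; \all{u} D_{|A|}(u) \land u \mr{D} A \to r \cdot u \mr{D} B, \\
  |\all{x} A| &\defeq 0 \to |A|, & r \mr{D} \all{x} A &\;\defeq\; \all{x} r \cdot x \mr{D} A, \\
  |\some{x} A| &\defeq 0 \times |A|, & r \mr{D} \some{x} A(x) &\;\defeq\; \pi_1 r \mr{D} A(\pi_0 r).
\end{align*}
Here $r \cdot u \mr{D} B$ stands for $\all{z} T(r,u,z) \to Uz \mr{D} B$. The elements of $D_{|A|}$ are the \defemph{potential realizers} of~$A$, and a potential realizer $r$ \defemph{realizes} $A$ when $r \mr{D} A$. We put
\begin{equation*}
  A^D \defeq \some{r} D_{|A|}(r) \land r \mr{D} A.
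\end{equation*}
Thus $A^H$ is the usual statement that $A$ is \defemph{modified realizable}. Versions that use tuples in place of product types are equivalent to it in $\HA$.

\begin{theorem}[Soundness]
  \label{thm:soundness}
  Let $D$ be a type structure and $\Delta$ a set of sentences. If $\HA + \Delta \vdash A$ then $\HA + \{B^D \mid B \in \Delta\} \vdash A^D$.
\end{theorem}

This is the soundness theorem for modified realizability in finite-type arithmetic~\cite[\S3.4]{troelstra73}, followed by the interpretation of finite-type arithmetic by indices~\cite[\S2.4]{troelstra73}. The latter needs only the properties listed in the definition of a type structure.

For elements of $D_\sigma$, let $\approx_\sigma$ be equality at type~$0$ and componentwise at products, and let $f \approx_{\sigma \to \tau} g$ mean that $f \cdot x \approx_\tau g \cdot x$ for all $x \in D_\sigma$.

\begin{lemma}
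  \label{lem:basic}
  The formula $r \mr{D} A$ is stable. For a type structure $D$ and potential realizers $r$,~$r'$, the following are provable in $\HA$:
  \begin{enumerate}
  \item $r \mr{D} \neg A$ is equivalent to $\neg (A^D)$,
  \item $r \mr{D} B$ is equivalent to $B$, for negative~$B$,
  \item if $r \approx r'$ then $r \mr{D} A$ is equivalent to $r' \mr{D} A$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Equations are stable, and stability is inherited by conjunctions, universal quantifications, and implications with stable conclusions. The first item unfolds the definition. The other two are inductions on the formula, where in the second item we use $0_\sigma$ to realize a true negative premise.
\end{proof}

\section{Alarms and forcing}
\label{sec:alarms}

An \defemph{alarm} is a number $s$, regarded as a code of the statement $\rings{s} \defeq \some{z} T(s, 0, z)$. The alarm \defemph{rings} if $\rings{s}$, and is \defemph{silent} if $\neg\rings{s}$. For every $\Sigma_1$ formula $S$ there is an alarm $[S]$, primitive recursive in the free variables of~$S$, such that $\HA \vdash \rings{[S]} \liff S$. By the recursion theorem, the formula $S$ may mention the alarm being defined. We fix a provably silent alarm~$\silent$, and write $s \sqcup t$ for an alarm that rings exactly when $s$ or $t$ does.

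An alarm determines the modality $P \mapsto P \lor \rings{s}$, under which we must either establish $P$ or observe the alarm. Applying it to the equations in a formula gives Friedman's translation~\cite{friedman78}. Coquand and Hofmann~\cite{coquand99} allow further alarms to be installed at each implication.

\begin{definition}
  \label{def:forcing}
  Let $\chi$ be a primitive recursive function such that $\chi(p,q,s,z) = 0$ expresses $p = q \lor T(s,0,z)$. The arithmetical formula $s \Vdash A$, read as ``$s$ \defemph{forces} $A$'', is defined by
  \begin{align*}
    s \Vdash p = q &\;\defeq\; \some{z} \chi(p,q,s,z) = 0, &
    s \Vdash \all{x} A &\;\defeq\; \all{x} s \Vdash A, \\
    s \Vdash A \land B &\;\defeq\; (s \Vdash A) \land (s \Vdash B), &
    s \Vdash \some{x} A &\;\defeq\; \some{x} s \Vdash A, \\
    s \Vdash A \to B &\;\defeq\; \all{t} (s \sqcup t \Vdash A) \to (s \sqcup t \Vdash B).
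  \end{align*}
  We write $A^\circ$ for $\silent \Vdash A$.
\end{definition}

The next proposition is essentially from~\cite{coquand99}, see also~\cite{avigad00}. We include a proof because our conditions are coded inside arithmetic.

\begin{proposition}
  \label{prop:forcing}
  Forcing has the following properties:
  \begin{enumerate}
  \item $\HA$ proves that $\rings{s} \to \rings{t}$ and $s \Vdash A$ imply $t \Vdash A$, and that $\rings{s}$ implies $s \Vdash A$.
  \item $\HA \vdash (s \Vdash S) \liff S \lor \rings{s}$, for every $\Sigma_1$ formula~$S$.
  \item If $\HA + \MP \vdash A$ then $\HA \vdash s \Vdash A$.
  \item $\HA \vdash (\neg\rings{s} \to A)^\circ \liff (s \Vdash A)$.
  \item $\HA + \MP \vdash (s \Vdash B) \liff (\neg\rings{s} \to B)$, for almost negative~$B$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Both claims in the first item are proved by induction on~$A$. For the first claim at an implication, note that $s \sqcup (t \sqcup u)$ and $t \sqcup u$ ring together, so by the induction hypothesis they agree on the premise and on the conclusion.

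  The second item holds for quantifier-free formulas by induction, using their decidability, and it passes through existential quantifiers. It follows that
  \begin{equation}
    \label{eq:force-neg}
    (t \Vdash \neg S) \liff (S \to \rings{t}) \qquad\text{for every $\Sigma_1$ formula $S$.}
  \end{equation}
  So $(\neg\rings{s} \to A)^\circ$ says that $A$ is forced by all $t$ for which $\rings{s} \to \rings{t}$, which gives the fourth item.

  By the first item, forcing is Kripke semantics with a constant domain over the preorder $\rings{s} \to \rings{t}$, and a node forcing $0 = 1$ forces everything. Hence it is sound for intuitionistic logic. The quantifier-free axioms of $\HA$ are forced by the second item, and induction for $A$ is forced by induction for $s \Vdash A$. If $s \Vdash \neg\neg S$ then, as $s \sqcup [S] \Vdash \neg S$ by~\eqref{eq:force-neg}, the alarm $s \sqcup [S]$ rings, and so $s \Vdash S$. Thus $\MP$ is forced too, which proves the third item.

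  In the last item we may, by the third, take $B$ to be negative, and proceed by induction. The case of an equation follows from its decidability and $\MP$, while $\land$ and $\forall$ are immediate. By the induction hypothesis $s \Vdash B \to C$ amounts to $\all{t} \neg\rings{(s \sqcup t)} \to (B \to C)$, which is equivalent to its instance at $t = \silent$.
\end{proof}

We shall often prove a statement classically and then appeal to the following corollary.

\begin{corollary}[Transfer]
  \label{cor:transfer}
  Let $B$ and $C$ be almost negative. If $\PA \vdash C$ then $\HA \vdash C^\circ$, and if $\PA \vdash B \to C$ then $\HA \vdash B^\circ \to C^\circ$.
\end{corollary}

\begin{proof}
  Almost negative theorems of $\PA$ are provable in $\HA + \MP$, and therefore forced.
\end{proof}

Define the \defemph{forced operations} by $K_\sigma(x) \defeq H_\sigma(x)^\circ$. Since $\theta \in H_\sigma$ is equivalent to $\some{y} \theta = y \land H_\sigma(y)$, the formula $(\theta \in H_\sigma)^\circ$ is equivalent in $\HA$ to $\theta \in K_\sigma$.

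\begin{corollary}
  \label{cor:K}
  The family $K$ is a type structure, and $\HA + \MP$ proves $K_\sigma(x) \liff H_\sigma(x)$ and $A^K \liff A^H$.
\end{corollary}

\begin{proof}
  The closure properties transfer from~$H$, and the equivalences follow from Proposition~\ref{prop:forcing}(5).
\end{proof}

\begin{example}
  Both $H_1(x)$ and $K_1(x)$ say that $x$ is total. At the next type, $K_{1 \to 0}(f)$ says that for every alarm $s$ and every~$x$, if $\all{n} (x \cdot n \defined \lor \rings{s})$ then $f \cdot x \defined \lor \rings{s}$. So $H$ and $K$ are two descriptions of the same sets of numbers, and $A^H$ and $A^K$ are two formalizations of the same interpretation.
\end{example}

\section{Certificates}
\label{sec:certificates}

Troelstra's theorem rests on the fact that a true almost negative formula has a canonical Kleene realizer, computable from its parameters. When the formula is false the computation may diverge. This is not acceptable in modified realizability, where a realizer of an implication has to behave totally on every potential realizer of the premise, even a false premise. Our remedy is to extract an alarm from the potential realizer, and to abandon the computation if it rings.

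For a partial term $\theta$ and an alarm $t$, define the \defemph{guarded term} $\theta \guard_\sigma t$ by recursion on~$\sigma$. To evaluate $\theta \guard_0 t$, evaluate $\theta$ and in parallel search for a witness of~$\rings{t}$. Return the value of $\theta$ if it is found first, and $0$ if the witness is found first. At the other types let
\begin{equation*}
  \theta \guard_{\sigma \times \tau} t \defeq \pair{(\pi_0 \theta) \guard_\sigma t, (\pi_1 \theta) \guard_\tau t},
  \qquad
  \theta \guard_{\sigma \to \tau} t \defeq \Lam{x} ((\theta \cdot x) \guard_\tau t).
\end{equation*}
Until the end of Section~\ref{sec:characterization}, realizers and the relation $\approx$ are taken with respect to~$K$.

\begin{lemma}
  \label{lem:guard}
  For every partial term $\theta$ and type~$\sigma$:
  \begin{enumerate}
  \item $\PA$ proves that if $t$ rings or $\theta \in H_\sigma$, then $\theta \guard_\sigma t \in H_\sigma$.
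  \item $\HA$ proves that if $t$ is silent and $\theta$ realizes $A$, then $\theta \guard_{|A|} t$ realizes~$A$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The first item is an induction on~$\sigma$. At type~$0$ one of the two parallel computations terminates, and at the other types the hypothesis passes from $\theta$ to $\pi_i \theta$, and to $\theta \cdot x$ for $x \in H$.
  By transfer, $\theta \in K_\sigma$ implies $\theta \guard_\sigma t \in K_\sigma$. If in addition $t$ is silent, then $\theta \guard_\sigma t \approx_\sigma \theta$ by induction on~$\sigma$, and Lemma~\ref{lem:basic}(3) applies.
\end{proof}

\begin{definition}
  \label{def:cert}
  For a negative formula $B$, let $\|B\|$ be the type of $s \Vdash B$. We define a partial term $\cert{B}(s)$, the \defemph{certificate} of~$B$, and a primitive recursive term $\err{B}(s, w)$, the \defemph{error alarm} of~$w$. Both depend also on the free variables of~$B$. The certificates are
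  \begin{align*}
    \cert{p = q}(s) &\defeq \pair{\mu z.\, \chi(p,q,s,z) = 0, \; 0}, \\
    \cert{B \land C}(s) &\defeq \pair{\cert{B}(s), \cert{C}(s)}, \\
    \cert{\forall x. B}(s) &\defeq \Lam{x} \cert{B}(s), \\
    \cert{B \to C}(s) &\defeq \Lam{t} \Lam{u} \bigl(\cert{C}(s \sqcup t) \guard_{\|C\|} \err{B}(s \sqcup t, u)\bigr),
  \end{align*}
  and the error alarms are
  \begin{align*}
    \err{p = q}(s, w) &\defeq [\chi(p, q, s, \pi_0 w) \neq 0], \\
    \err{B \land C}(s, w) &\defeq \err{B}(s, \pi_0 w) \sqcup \err{C}(s, \pi_1 w), \\
    \err{\forall x. B}(s, w) &\defeq [\some{x, v} w \cdot x = v \land \rings{\err{B}(s, v)}].
  \end{align*}
  Finally, $\err{B \to C}(s, w)$ is an alarm~$t$, given by the recursion theorem, such that
  \begin{equation}
    \label{eq:self-alarm}
    \rings{t} \liff \some{v} w \cdot t \cdot \cert{B}(s \sqcup t) = v \land \rings{\err{C}(s \sqcup t, v)}.
  \end{equation}
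\end{definition}

The last clause is the reason for using forcing. We test $w$ by applying it to the certificate of~$B$, without knowing whether $B$ holds. An error in the output would ordinarily prove nothing, as the input might have been at fault. But by~\eqref{eq:self-alarm} the error itself makes $t$ ring, whereupon $s \sqcup t$ forces~$B$ and the input turns out to have been legitimate.

We check totality first, and may do so classically.

\begin{lemma}
  \label{lem:total}
  For negative $B$, the following are provable in $\PA$:
  \begin{enumerate}
  \item If $s$ rings or $B$ holds, then $\cert{B}(s) \in H_{\|B\|}$.
  \item If $w \in H_{\|B\|}$, and both $s$ and $\err{B}(s, w)$ are silent, then $B$ holds.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We prove both items by induction on~$B$. For an equation they follow from the meaning of~$\chi$, and for $\land$ and $\forall$ directly from the induction hypotheses. Consider $B \to C$, whose type is $0 \to (\|B\| \to \|C\|)$.

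  For the first item, take any $t$ and $u \in H_{\|B\|}$, and let $s' \defeq s \sqcup t$. By Lemma~\ref{lem:guard}(1) it suffices to show $\cert{C}(s') \in H$ when $\err{B}(s', u)$ is silent. In that case $\rings{s'} \lor B$ by the second item for~$B$. Together with the assumption $\rings{s} \lor (B \to C)$ this gives $\rings{s'} \lor C$, and the first item for~$C$ applies.

  For the second item, let $t \defeq \err{B \to C}(s, w)$ and assume~$B$. Then $\cert{B}(s \sqcup t) \in H$, so $v \defeq w \cdot t \cdot \cert{B}(s \sqcup t)$ is defined and belongs to~$H$. As $t$ is silent, so is $\err{C}(s \sqcup t, v)$ by~\eqref{eq:self-alarm}. Since $s \sqcup t$ is silent too, $C$ holds by the induction hypothesis.
\end{proof}

\begin{proposition}
  \label{prop:cert}
  For negative $B$, the following are provable in $\HA$:
  \begin{enumerate}
  \item If $s \Vdash B$, then $\cert{B}(s)$ realizes $s \Vdash B$.
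  \item If $w$ realizes $s \Vdash B$, then $\err{B}(s, w)$ is silent and $s \Vdash B$.
  \end{enumerate}
  In particular, $\HA \vdash (B^\circ)^K \liff B^\circ$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:total}, $\PA$ proves that $\neg\rings{s} \to B$ implies $\cert{B}(s) \in H$, and that $w \in H$ implies $\neg\rings{(s \sqcup \err{B}(s,w))} \to B$. By transfer and Proposition~\ref{prop:forcing}(4), $\HA$ proves
  \begin{equation*}
    (s \Vdash B) \to \cert{B}(s) \in K
    \qquad\text{and}\qquad
    w \in K \to (s \sqcup \err{B}(s, w) \Vdash B).
  \end{equation*}
  Thus in the first item the certificate is a potential realizer, and in the second item $s \Vdash B$ follows once the error alarm is known to be silent. We prove what remains by induction on~$B$. For an equation, $w \mr{K} (s \Vdash p = q)$ is just $\chi(p,q,s,\pi_0 w) = 0$, which gives both items. The cases $\land$ and $\forall$ follow directly from the induction hypotheses. Consider $B \to C$.

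  Suppose $s \Vdash B \to C$. Given $t$, let $s' \defeq s \sqcup t$ and let $u$ realize $s' \Vdash B$. By the induction hypothesis $\err{B}(s', u)$ is silent and $s' \Vdash B$. Hence $s' \Vdash C$, and this formula is realized by $\cert{C}(s')$. By Lemma~\ref{lem:guard}(2) it is also realized by $\cert{B \to C}(s) \cdot t \cdot u$.

  Suppose $w$ realizes $s \Vdash B \to C$ and that $t \defeq \err{B \to C}(s, w)$ rings. Then $s \sqcup t \Vdash B$ by Proposition~\ref{prop:forcing}(1), so $\cert{B}(s \sqcup t)$ realizes this formula, and $v \defeq w \cdot t \cdot \cert{B}(s \sqcup t)$ realizes $s \sqcup t \Vdash C$. By the induction hypothesis $\err{C}(s \sqcup t, v)$ is silent, contrary to~\eqref{eq:self-alarm}.
\end{proof}

\section{The axioms}
\label{sec:axioms}

We consider three schemata, in which parameters are allowed and are understood to be universally quantified. The first is \defemph{independence of premise},
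\begin{equation}
  \tag{$\IP$}
  (\neg C \to \some{y} A) \to \some{y} (\neg C \to A),
\end{equation}
where $y$ is not free in~$C$. The second is the \defemph{forced Church's thesis}, for almost negative~$B$ and arbitrary~$A$:
\begin{multline}
  \tag{$\ECT^\circ$}
  (\all{x} B(x)^\circ \to \some{y} A(x, y)) \to {} \\
  \some{f} (\all{x} B(x) \to f \cdot x \defined)^\circ \land
  (\all{x} B(x)^\circ \to \some{z} T(f, x, z) \land A(x, Uz)).
\end{multline}
The third is the \defemph{double negation schema}, for \emph{negative}~$B$:
\begin{equation}
  \tag{$\DN^\circ$}
  B \to \neg\neg (B^\circ).
\end{equation}
None of them mentions realizers or finite types. Define the theories
\begin{equation*}
  \MR_0 \defeq \HA + \IP + \ECT^\circ
  \qquad\text{and}\qquad
  \MR \defeq \MR_0 + \DN^\circ.
\end{equation*}

\begin{example}
  When $B$ is $0 = 0$, the schema $\ECT^\circ$ reduces to the ordinary Church's thesis. When $B$ is the negative form of $\all{x} S(x)$, with $S$ a $\Sigma_1$ formula, $\DN^\circ$ reduces to the double negation shift $(\all{x} \neg\neg S(x)) \to \neg\neg \all{x} S(x)$.
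\end{example}

\begin{example}
  \label{exa:inconsistent}
  The forcing cannot be erased from $\ECT^\circ$, because $\ECT_0$ is known to contradict~$\IP$ \cite[\S3.4]{troelstra73}. Indeed, let $B(x)$ be $\neg\neg (x \cdot 0 \defined) \to x \cdot 0 \defined$. From $\IP$ and $\ECT_0$ we get $f$ such that $B(x)$ implies $f \cdot x \defined$ and $\neg\neg (x \cdot 0 \defined) \to x \cdot 0 = f \cdot x$. Take $x$ such that $x \cdot 0$ computes $f \cdot x + 1$. If $f \cdot x$ were defined, then $B(x)$ would hold and give $f \cdot x + 1 = f \cdot x$. So it is undefined, but then $B(x)$ holds vacuously and it is defined.
\end{example}

\subsection{The axioms are realized}

\begin{proposition}
  \label{prop:realized}
  If $\MR_0 \vdash A$ then $\HA \vdash A^K$. If $\MR \vdash A$ then $\HA + \MP \vdash A^K$.
\end{proposition}

\begin{proof}
  By Theorem~\ref{thm:soundness} we only have to realize the axioms. The realizers below are primitive recursive in the parameters, and abstracting the parameters yields realizers of the universal closures, which belong to~$K$ by transfer.

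  As usual, $\IP$ is realized by $\Lam{r} \pair{\pi_0 (r \cdot 0_\sigma), \Lam{u} \pi_1 (r \cdot 0_\sigma)}$ with $\sigma = |\neg C|$, because $0_\sigma$ realizes $\neg C$ if anything does. By Lemma~\ref{lem:basic} and Proposition~\ref{prop:cert}, a potential realizer of an instance of $\DN^\circ$ realizes it as soon as the instance is true. It is true under $\MP$ by Proposition~\ref{prop:forcing}(5).

  It remains to treat $\ECT^\circ$. By Proposition~\ref{prop:forcing}(3) we may assume that $B$ is negative, and replace $\all{x} B(x) \to f \cdot x \defined$ with its negative form $F(f)$. Let $r$ range over potential realizers of the hypothesis, let $\tau \defeq 0 \times (0 \times |A|)$, and define
  \begin{gather*}
    \theta(x) \defeq r \cdot x \cdot \cert{B(x)}(\silent), \qquad
    f \defeq \Lam{x} \pi_0 \theta(x), \qquad
    \eta(x) \defeq \pair{\mu z.\, T(f,x,z), \pair{0, \pi_1 \theta(x)}}, \\
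    R \defeq \Lam{r} \bigl\langle f, \bigl\langle \cert{F(f)}(\silent), \; \Lam{x} \Lam{u} (\eta(x) \guard_\tau \err{B(x)}(\silent, u)) \bigr\rangle \bigr\rangle.
  \end{gather*}

  We first argue in $\PA$ and assume $r \in H$. If $B(x)$ holds then $\theta(x) \in H$ by Lemma~\ref{lem:total}(1), so that $f \cdot x \defined$ and $\eta(x) \in H_\tau$. Hence $F(f)$ holds and $\cert{F(f)}(\silent) \in H$. For any $x$ and $u \in H$, either $\err{B(x)}(\silent, u)$ rings or $B(x)$ holds, by Lemma~\ref{lem:total}(2), so the guarded term belongs to $H_\tau$. We have shown $R \in H$. By transfer, $\HA$ proves that $R \in K$, and that $r \in K$ implies $F(f)^\circ$.

  We now argue in $\HA$ and assume that $r$ realizes the hypothesis. Then $F(f)^\circ$ holds, and so it is realized by its certificate. Let $u$ realize $B(x)^\circ$. By Proposition~\ref{prop:cert}, $\err{B(x)}(\silent, u)$ is silent and $\cert{B(x)}(\silent)$ realizes $B(x)^\circ$. Therefore $\theta(x)$ realizes $\some{y} A(x,y)$, and since $f \cdot x = \pi_0 \theta(x)$, the term $\eta(x)$ realizes $\some{z} T(f,x,z) \land A(x, Uz)$. By Lemma~\ref{lem:guard}(2) the guarded term does too.
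\end{proof}

\subsection{Truth coincides with realizability}
\label{sec:characterization}

The forced Church's thesis chooses numbers, whereas we need to choose realizers of all types. The next lemma bridges the gap.

\begin{lemma}
  \label{lem:choice}
  Let $B(x)$ be almost negative, $C(x)$ stable, and $\theta(x)$ a partial term. Then $\MR_0$ proves: if $\theta(x) \in K_\tau$ for all $x$ such that $B(x)^\circ \land C(x)$, then there is $f$ such that
  \begin{equation*}
    (\all{x} B(x) \to f \cdot x \in H_\tau)^\circ
    \qquad\text{and}\qquad
    \all{x} B(x)^\circ \land C(x) \to f \cdot x \approx_\tau \theta(x).
  \end{equation*}
\end{lemma}

\begin{proof}
  We proceed by induction on $\tau$, for all $B$, $C$ and $\theta$ at once. If $\tau = 0$ then, since $C$ is equivalent to a negation, $\IP$ gives $\all{x} B(x)^\circ \to \some{y} (C(x) \to \theta(x) = y)$, and $\ECT^\circ$ provides~$f$.

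  If $\tau$ is a product, obtain $f_0$ and $f_1$ for $\pi_0 \theta$ and $\pi_1 \theta$, and let $f \defeq \Lam{x} \pair{f_0 \cdot x, f_1 \cdot x}$. If $\tau = \rho \to \tau'$, apply the induction hypothesis to
  \begin{equation*}
    B'(\pair{x, a}) \defeq B(x) \land H_\rho(a), \qquad
    C'(\pair{x, a}) \defeq C(x), \qquad
    \theta'(\pair{x, a}) \defeq \theta(x) \cdot a.
  \end{equation*}
  This is possible because $B'(\pair{x,a})^\circ$ is $B(x)^\circ \land K_\rho(a)$. From the resulting $f'$ define $f \defeq \Lam{x} \Lam{a} f' \cdot \pair{x, a}$. In both cases the first property of $f$ follows by transfer from that of $f_0$ and $f_1$, or of~$f'$, and the second by the definition of~$\approx_\tau$.
\end{proof}

\begin{theorem}
  \label{thm:main-K}
  For every formula $A$ we have $\MR_0 \vdash A \liff A^K$. Moreover, $\MR_0 \vdash A$ if, and only if, $\HA \vdash A^K$.
\end{theorem}

\begin{proof}
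  We prove the equivalence by induction on~$A$. Already in $\HA$ the translation $({-})^K$ fixes equations and commutes with $\land$ and~$\exists$, while $(A \to B)^K$ implies $A^K \to B^K$, and $(\all{x} A)^K$ implies $\all{x} A^K$. It suffices to prove the two converse implications in $\MR_0$.

  Assume $A^K \to B^K$, and let $\sigma \defeq |A|$ and $\tau \defeq |B|$. As $u \mr{K} A$ is stable, $\IP$ yields
  \begin{equation*}
    \all{u} K_\sigma(u) \to \some{y} (u \mr{K} A \to K_\tau(y) \land y \mr{K} B).
  \end{equation*}
  By $\ECT^\circ$ for the almost negative formula $H_\sigma(u)$, there is $g$ such that $g \cdot u$ realizes $B$ whenever $u$ realizes~$A$. Apply Lemma~\ref{lem:choice} to the formulas $H_\sigma(u)$ and $u \mr{K} A$, and the term $g \cdot u$. The first property of the resulting $f$ is exactly $K_{\sigma \to \tau}(f)$. By the second property and Lemma~\ref{lem:basic}(3), $f$ realizes $A \to B$.

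  Assume $\all{x} A(x)^K$. By $\ECT^\circ$ for $H_0(x)$ there is $g$ such that $g \cdot x$ realizes $A(x)$ for all~$x$, and in the same way Lemma~\ref{lem:choice} turns $g$ into a realizer of $\all{x} A(x)$.

  The second claim follows from the first and Proposition~\ref{prop:realized}.
\end{proof}

\subsection{The hereditarily recursive operations}

We return to the usual formalization. Although $A^H$ and $A^K$ are equivalent under $\MP$, a proof that uses $\MP$ cannot simply be replayed in $\MR$, where $\MP$ is not available. We force the proof instead, and use $\DN^\circ$ to remove the forcing where it is not wanted.

\begin{lemma}
  \label{lem:unforce}
  For negative $B$, the theory $\HA + \DN^\circ$ proves $B \liff \neg\neg (B^\circ)$.
\end{lemma}

\begin{proof}
  As $B$ is stable, it suffices to prove $B^\circ \to B$, which we do by induction. Only implication needs an argument. From $(B \to C)^\circ$ and $B$ we obtain $\neg\neg (B^\circ)$ by $\DN^\circ$, then $\neg\neg (C^\circ)$, and then $C$ by the induction hypothesis and stability.
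\end{proof}

\begin{theorem}
  \label{thm:main-H}
  For every sentence $A$,
  \begin{equation*}
    \MR \vdash A \quad\text{if, and only if,}\quad \HA + \MP \vdash A^H.
  \end{equation*}
  More generally, for a set $\Gamma$ of negative sentences and $\Gamma^\circ \defeq \{B^\circ \mid B \in \Gamma\}$, we have $\MR + \Gamma^\circ \vdash A$ if, and only if, $\HA + \MP + \Gamma \vdash A^H$.
\end{theorem}

\begin{proof}
  In $\HA + \MP$ a negative sentence $B$ implies $B^\circ$, and hence $(B^\circ)^K$ by Proposition~\ref{prop:cert}. So the direction from left to right follows from Proposition~\ref{prop:realized} and Corollary~\ref{cor:K}.

  For the converse, let $N_\sigma$ be the negative form of $H_\sigma$, and define $r \mr{N} A$ by the clauses of Section~\ref{sec:background}. In $\HA + \MP$ the sentence $A^H$ is equivalent to $\some{r} Q(r)$, where
  \begin{equation}
    \label{eq:Q}
    Q(r) \defeq N_{|A|}(r) \land r \mr{N} A
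  \end{equation}
  is negative. If $\HA + \MP + \Gamma \vdash A^H$, then $\HA + \Gamma^\circ \vdash \some{r} Q(r)^\circ$ by Proposition~\ref{prop:forcing}(3).

  We continue in $\MR + \Gamma^\circ$ and take $r$ such that $Q(r)^\circ$. By Proposition~\ref{prop:forcing}(3), $N_\sigma(x)^\circ$ is equivalent to $K_\sigma(x)$, so $r \in K_{|A|}$. Lemma~\ref{lem:unforce} gives $r \mr{N} A$, and also $N_\sigma(x) \liff \neg\neg K_\sigma(x)$ for each~$\sigma$. In $r \mr{K} A$ the formulas $K_\sigma$ occur only as hypotheses of implications with stable conclusions, where they may be replaced by their double negations. Therefore $r \mr{K} A$. We have proved $A^K$, and $A$ follows by Theorem~\ref{thm:main-K}.
\end{proof}

\begin{corollary}
  \label{cor:classical}
  For every sentence~$A$:
  \begin{enumerate}
  \item $\PA \vdash A^H$ if, and only if, $\MR \vdash \neg\neg A$.
  \item $A$ is modified realizable if, and only if, it is provable in $\MR$ from the sentences $B^\circ$ with $B$ negative and true.
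  \end{enumerate}
\end{corollary}

\begin{proof}
  By Lemma~\ref{lem:basic}(1), $(\neg\neg A)^H$ is equivalent in $\HA + \MP$ to the negative sentence $\neg\all{r} \neg Q(r)$, with $Q$ as in~\eqref{eq:Q}. Hence it is provable in $\HA + \MP$ exactly when $A^H$ is provable in $\PA$.
  For the second item let $\Gamma$ consist of the true negative sentences. The theory $\HA + \MP + \Gamma$ is sound, and if a number $n$ realizes $A$ then $Q(\overline{n}) \in \Gamma$. So this theory proves $A^H$ exactly when $A^H$ is true.
\end{proof}

The second item describes the first-order arithmetic of the modified realizability topos.

\section{The usual formalization is not idempotent}
\label{sec:idempotence}

An interpretation $({-})^D$ is \defemph{idempotent} if every equivalence $A \liff A^D$ is realizable. Theorem~\ref{thm:main-K} shows that $({-})^K$ is idempotent. This does not carry over to $({-})^H$, because the equivalence of $A^K$ and $A^H$ was proved with $\MP$, which is not realizable. In this section realizers are taken with respect to~$H$.

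The counterexample speaks about a program~$p$, whose outputs at $0$ and $1$ may each disqualify a witness. Let $S(p)$ be the statement $p \cdot 0 = 0$, and let $P(p, j, i)$ be an equation expressing $T(p,0,j) \land Uj = 0 \to T(p,1,i)$. Define
\begin{align*}
  V(p, k) &\defeq \all{i} \neg (p \cdot 1 = \pair{k, i}), &
  E(p) &\defeq \all{j} \some{i} P(p, j, i), \\
  W(p, k, n, m) &\defeq \neg (p \cdot 0 = \pair{k, n, m} + 1), &
  Z(p) &\defeq \some{k} V(p, k) \land \all{n} \some{m} W(p, k, n, m),
\end{align*}
and finally
\begin{equation*}
  \Theta \defeq \all{p} (E(p) \to Z(p)) \to \neg\neg S(p) \lor Z(p).
\end{equation*}
Note that $E(p)$ says that $S(p)$ implies $p \cdot 1 \defined$. Here and below, we turn the existential quantifiers of negated or hypothetical $\Sigma_1$ statements into universal ones, so that $V$, $W$ and $\neg\neg S$ are negative formulas.

By Lemma~\ref{lem:basic}(2) the realizers of negative subformulas carry no information, and terms of System~T can delete and reinsert them. After deleting them we find that, provably in $\HA$, the sentence $\Theta^H$ asserts the existence of $F \in H$ of type
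\begin{equation*}
  0 \to ((1 \to 0) \to ((1 \to 1) \to 0 \times 0 \times 1))
\end{equation*}
with the following property. Whenever $p$, $G_0 \in H_{1 \to 0}$ and $G_1 \in H_{1 \to 1}$ satisfy
\begin{equation}
  \label{eq:in}
  \all{h \in H_1} (\all{j} P(p, j, h \cdot j)) \to V(p, G_0 \cdot h) \land \all{n} W(p, G_0 \cdot h, n, G_1 \cdot h \cdot n),
\end{equation}
the triple $\pair{c, k, \nu} = F \cdot p \cdot G_0 \cdot G_1$ satisfies
\begin{equation}
  \label{eq:out}
  (c = 0 \to \neg\neg S(p)) \land (c \neq 0 \to V(p, k) \land \all{n, m} (\nu \cdot n = m \to W(p, k, n, m))).
\end{equation}

\begin{proposition}
  \label{prop:theta-yes}
  $\HA + \MP \vdash \Theta^H$.
\end{proposition}

\begin{proof}
  We give an explicit~$F$. Its required properties are almost negative, so we may verify them classically. Let $h \defeq \Lam{j} \mu i.\, P(p, j, i)$. If $E(p)$ holds then $h$ is total and satisfies the premise in~\eqref{eq:in}. To compute $F \cdot p \cdot G_0 \cdot G_1$, evaluate $G_0 \cdot h$ and in parallel search for a witness of $S(p)$. If the witness is found first, return $\pair{0, 0, 0_1}$. If a value $k = G_0 \cdot h$ is found first, return $\pair{1, k, \nu}$, where $\nu \defeq \Lam{n} ((G_1 \cdot h \cdot n) \guard_0 [S(p)])$.

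  If $S(p)$ holds then all the parallel searches terminate. If it fails then $E(p)$ holds, so $h$ is total and they terminate again. Thus $F \in H$.

  Assume~\eqref{eq:in}. If $c = 0$ then $S(p)$ holds, so suppose $c = 1$. If $p \cdot 1$ is undefined then $V(p, k)$ holds trivially, and otherwise $E(p)$ holds and $V(p,k)$ follows from~\eqref{eq:in}. If $S(p)$ holds then $W(p,k,n,m)$ holds trivially for all $n$ and~$m$. Otherwise $E(p)$ holds and $\nu \cdot n = G_1 \cdot h \cdot n$, so $W(p, k, n, \nu \cdot n)$ follows from~\eqref{eq:in}.
\end{proof}

A realizer of $\Theta^H$ would have to provide, besides such an~$F$, a total procedure that computes the running times of $F$ and of its output $\nu$ from the running times of its arguments. We defeat the procedure by misreporting a single running time.

\begin{proposition}
  \label{prop:theta-no}
  $\HA \vdash \neg ((\Theta^H)^H)$.
\end{proposition}

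\begin{proof}
  We first isolate a consequence of $\Theta^H$. For any $z$ write $Uz = \pair{c_z, k_z, \nu_z}$, and let $\Out(p, z)$ be the negative formula~\eqref{eq:out} for this triple. Let $\In(p, g)$ be the conjunction of the negative formulas
  \begin{gather*}
    \all{h} (\all{j, i} h \cdot j = i \to P(p, j, i)) \to V(p, h), \\
    \all{h, n, m} g \cdot \pair{h, n} = m \to W(p, h, n, m),
  \end{gather*}
  and define
  \begin{align*}
    L(g) &\defeq \all{h} H_1(h) \to \all{n} \some{v} T(g, \pair{h, n}, v), \\
    \Phi(f) &\defeq \all{p, g} L(g) \to \some{z} T(f, \pair{p, g}, z) \land \all{n} \some{v} T(\nu_z, n, v), \\
    \Psi(f) &\defeq \all{p, g, z} H_1(g) \land \In(p, g) \land T(f, \pair{p, g}, z) \to \Out(p, z).
  \end{align*}
  Then $\HA \vdash \Theta^H \to \some{f} \Phi(f) \land \Psi(f)$. Indeed, let $f \cdot \pair{p, g}$ compute $F \cdot p \cdot G_0 \cdot G_1$ for $G_0 \defeq \Lam{h} h$ and $G_1 \defeq \Lam{h} \Lam{n} g \cdot \pair{h, n}$. We have $G_0 \in H_{1 \to 0}$, while $L(g)$ implies $G_1 \in H_{1 \to 1}$, and for total $g$ the formula $\In(p,g)$ implies~\eqref{eq:in}.

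  Suppose now that $\Theta^H$ is realizable. By Theorem~\ref{thm:soundness} there is $f$ such that $\Phi(f)$ and $\Psi(f)$ are realizable. Negative formulas are realizable exactly when true, and so is the $\Pi_2$ statement $H_1(g)$. Hence $\Psi(f)$ is true.

  Call a total $\gamma$ \emph{faithful} to $g$ if $T(g, \pair{h,n}, \gamma \cdot \pair{h,n})$ for all total $h$ and all~$n$. For any total~$\gamma$, the index $\Lam{h} \Lam{u} \Lam{n} \pair{\gamma \cdot \pair{h,n}, 0}$ is a potential realizer of $L(g)$, and it realizes $L(g)$ if $\gamma$ is faithful to~$g$. So the realizer of $\Phi(f)$ yields an index $d$ such that, for all $p$, $g$ and total~$\gamma$:
  \begin{enumerate}
  \item[(a)] $d \cdot \pair{p, g, \gamma}$ is defined and equals $\pair{z, \psi}$ with $\psi$ total, and
  \item[(b)] if $\gamma$ is faithful to $g$, then $T(f, \pair{p,g}, z)$ and $\all{n} T(\nu_z, n, \psi \cdot n)$.
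  \end{enumerate}

  We define $p$, $g$ and $\gamma$ simultaneously by the recursion theorem. Call a pair $\pair{k, n}$ \emph{special} if $T(d, \pair{p,g,\gamma}, n)$ and, writing $Un = \pair{z, \psi}$, we have $T(f, \pair{p,g}, z)$ and $k = k_z$. This is a decidable property, and at most one pair has it. If $x$ is not special, let $g \cdot x = 0$ and $\gamma \cdot x = \mu v.\, T(g, x, v)$. If $x$ is special, let $\gamma \cdot x = 0$. To compute $p \cdot 0$, $p \cdot 1$, or the value of $g$ at a special pair, first search for the special pair $\pair{k, n}$, with its $z$ and~$\psi$, then evaluate $v \defeq \psi \cdot n$, and distinguish three cases:
  \begin{enumerate}
  \item If $c_z = 0$, then $g \cdot \pair{k,n} = 0$, while $p \cdot 0$ and $p \cdot 1$ diverge.
  \item If $c_z \neq 0$ and $T(\nu_z, n, v)$, then $g \cdot \pair{k,n} = Uv + 1$ and $p \cdot 0 = \pair{k, n, Uv} + 1$, while $p \cdot 1$ diverges.
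  \item If $c_z \neq 0$ and $\neg T(\nu_z, n, v)$, then $g \cdot \pair{k,n} = 0$ and $p \cdot 0 = 0$. To compute $p \cdot 1$, find $j$ such that $T(p, 0, j)$, evaluate $i \defeq k \cdot j$, and return $\pair{k, \pi_1(Ui) + 1}$.
  \end{enumerate}

  Whatever happens, $\gamma$ is total, so (a) provides $z$ and~$\psi$. If $T(f, \pair{p,g}, z)$ failed, there would be no special pair and $\gamma$ would be faithful to~$g$, contrary to~(b). So the special pair $\pair{k,n}$ exists, $v$ is defined, and $g$ is total. We contradict $\Psi(f)$ by showing that in each case $\In(p,g)$ holds and $\Out(p,z)$ fails.

  In the first case $V$ and $W$ hold for $p$ at all arguments, which gives $\In(p,g)$. But $c_z = 0$ and $S(p)$ is false.

  In the second case $V$ holds everywhere, and $W$ fails precisely at $(k, n, Uv)$. Since $g \cdot \pair{k,n} \neq Uv$ we have $\In(p,g)$, and since $\nu_z \cdot n = Uv$ we do not have $\Out(p,z)$.

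  In the third case $W$ holds everywhere. If $k \cdot j$ were undefined then $k$ would not be total, so $\gamma$ would be faithful to $g$, and (b) would give $T(\nu_z, n, v)$. As we are deriving a contradiction, we may therefore assume that $i = k \cdot j$ is defined. Then $p \cdot 1$ is defined and $V$ fails precisely at~$k$, so that $\Out(p,z)$ fails. Moreover $p \cdot 1 \neq Ui$, whence $\neg T(p,1,i)$ and $\neg P(p, j, i)$. Thus $k$ does not satisfy the premise in the first conjunct of $\In(p,g)$, and $\In(p,g)$ holds.
\end{proof}

\begin{theorem}
  \label{thm:not-idempotent}
  The sentence $\Theta$ is modified realizable and the sentence $\Theta^H$ is not. Consequently, no extension of $\HA$ by modified realizable sentences proves $A \liff A^H$ for all~$A$.
\end{theorem}

\begin{proof}
  The first claim combines Propositions~\ref{prop:theta-yes} and~\ref{prop:theta-no}. It shows that $\Theta \to \Theta^H$ is not realizable, so the second claim follows by Theorem~\ref{thm:soundness}.
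\end{proof}

In particular, no axioms satisfy the analogues of both~\eqref{eq:troelstra-1} and~\eqref{eq:troelstra-2} for $({-})^H$, whichever sound theory is used to verify realizability. We also see that $\MP$ cannot be dropped from Theorem~\ref{thm:main-H}. The sentence $\Theta$ is a theorem of $\MR$, but if $\HA$ proved $\Theta^H$ then by soundness it would prove $(\Theta^H)^H$.

\section{Kleene realizability inside modified realizability}
\label{sec:kleene}

By Example~\ref{exa:inconsistent} the theory $\MR$ refutes an instance of $\ECT_0$. Nevertheless, it forces all of them. We begin with the instances that have negative conclusions.

\begin{lemma}
  \label{lem:force-ect}
  Let $B(x)$ and $C(x,y)$ be negative, and let $F(f)$ be the negative form of $\all{x} B(x) \to f \cdot x \defined \land \all{y} (f \cdot x = y \to C(x,y))$. Then
  \begin{equation*}
    \MR \vdash (s \Vdash \all{x} B(x) \to \some{y} C(x,y)) \to \some{f} (s \Vdash F(f)).
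  \end{equation*}
\end{lemma}

\begin{proof}
  By Theorem~\ref{thm:main-H} it suffices to give a realizer, primitive recursively in the parameters. Being a realizer with respect to $H$ is an almost negative property, so we may verify it in $\PA$, where $K$ and $H$ coincide. Given~$w$, use the recursion theorem to define alarms $t_x$ such that, with $\theta(x) \defeq w \cdot x \cdot t_x \cdot \cert{B(x)}(s \sqcup t_x)$,
  \begin{equation*}
    \rings{t_x} \liff \some{y, v} \theta(x) = \pair{y, v} \land \rings{\err{C(x,y)}(s \sqcup t_x, v)}.
  \end{equation*}
  Let $f \defeq \Lam{x} \pi_0 \theta(x)$ and $a \defeq [\some{x} \rings{t_x}]$, and put $R \defeq \Lam{w} \pair{f, \cert{F(f)}(s) \guard_{\|F\|} a}$.

  Let $w$ be a potential realizer of the hypothesis. If $a$ and $s$ are silent and $B(x)$ holds, then by Lemma~\ref{lem:total} we have $\theta(x) \in H$ and $C(x, \pi_0 \theta(x))$. So if $a$ is silent then $\rings{s} \lor F(f)$, which is equivalent to $s \Vdash F(f)$. By Lemmas~\ref{lem:total}(1) and~\ref{lem:guard}(1), $R$ is a potential realizer.

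  Let $w$ realize the hypothesis. If some $t_x$ rang, then $\cert{B(x)}(s \sqcup t_x)$ would realize $s \sqcup t_x \Vdash B(x)$, and we would have $\theta(x) = \pair{y, v}$ with $v$ realizing $s \sqcup t_x \Vdash C(x,y)$. The error alarm of $v$ would then be silent, contrary to the definition of~$t_x$. So $a$ is silent, and $R \cdot w$ realizes the conclusion by Proposition~\ref{prop:cert}(1) and Lemma~\ref{lem:guard}(2).
\end{proof}

\begin{theorem}
  \label{thm:kleene}
  For every sentence $A$ we have $\HA + \MP \vdash (A^\circ)^H \liff \some{x} x \kr A$. Consequently, $\HA + \MP + \ECT_0 \vdash A$ if, and only if, $\MR \vdash A^\circ$.
\end{theorem}

\begin{proof}
  The formulas $x \kr A$ are almost negative, and the inductive proof of~\eqref{eq:troelstra-1} applies $\ECT_0$ only with conclusions of this form~\cite[\S3.2]{troelstra73}. By Lemma~\ref{lem:force-ect} and Proposition~\ref{prop:forcing}(3), $\MR$ proves that these instances are forced. Hence $\MR \vdash A^\circ \liff \some{x} Q(x)^\circ$, where $Q(x)$ is the negative form of $x \kr A$. By Theorem~\ref{thm:main-H}, in $\HA + \MP$ the sentence $(A^\circ)^H$ is equivalent to $\some{x} (Q(x)^\circ)^H$. By Propositions~\ref{prop:cert} and~\ref{prop:forcing}(5) this is equivalent to $\some{x} Q(x)$, as required.

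  The instances of $\MP$ are Kleene realizable provably in $\HA + \MP$, so~\eqref{eq:troelstra-2} remains valid when $\MP$ is added to both sides. The second claim now follows from the first and Theorem~\ref{thm:main-H}.
\end{proof}

\section{Related and further work}
\label{sec:related-work}

Georg Kreisel's modified realizability~\cite{kreisel59}, as an interpretation of finite-type arithmetic, was characterized by Anne Troelstra~\cite[\S3.4]{troelstra73} in terms of choice and independence of premise. The induction in Theorem~\ref{thm:main-K} follows the pattern of that proof. Its axioms quantify over objects of higher type, however, and so do not provide axioms for the interpretation of $\HA$ in itself. Jaap van Oosten characterized Lifschitz realizability~\cite{oosten90} and, in an extension of $\HA$, extensional realizability~\cite{oosten97ext}. The survey~\cite{troelstra98} covers these results.

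Closest to our work is van Oosten's analysis~\cite{oosten04}, which decomposes modified realizability into Kleene realizability, Kripke forcing over a two-element chain, and the Friedman translation, in a language with an additional propositional constant. It builds on his description~\cite{oosten97mod} of Robin Grayson's topos~\cite{grayson81}. Theorem~\ref{thm:kleene} goes in the opposite direction and recovers Kleene realizability from modified realizability. Recently Akihito Kajikawa, Masamori Kaku, Takayuki Kihara, and Satoshi Nakata~\cite{kajikawa26} used subtoposes of the modified realizability topos to separate semi-classical principles.

Forcing with $\Sigma_1$ conditions is due to Thierry Coquand and Martin Hofmann~\cite{coquand99}, who refined the translation of Harvey Friedman~\cite{friedman78} in order to prove conservativity theorems. It was developed further by Jeremy Avigad~\cite{avigad00}, and Pierre-Marie Pédrot~\cite{pedrot20} used a type-theoretic relative of it to validate Markov's principle. Self-referential arguments such as~\eqref{eq:self-alarm} are familiar from proofs of the Kreisel--Lacombe--Shoenfield theorem, which Michael Beeson~\cite{beeson75} showed to be modified realizable. We are not aware of an earlier use of forcing to make modified realizers testable.

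One case is not covered by our results. The sentences $A$ for which the usual statement $A^H$ is provable in $\HA$ alone form a proper subtheory of $\MR$, and we have not axiomatized it. By Theorem~\ref{thm:not-idempotent}, an axiomatization of it cannot proceed through the equivalence of $A$ and~$A^H$. We have also not considered second-order and higher-order arithmetic.

\section{Conclusion}
\label{sec:conclusion}

Modified realizability over the hereditarily recursive operations is governed by independence of premise together with an extended Church's thesis, once the premises of the thesis are forced. With hereditary totality forced as well, these two schemata give a characterization over $\HA$ of the same form as Troelstra's for Kleene realizability. One further schema accounts for what Markov's principle contributes to the verification of realizers. The usual formalization admits no characterization of Troelstra's form, because the interpretation does not recognize its own realizers as total when totality is stated in the usual way.

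\end{document}
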